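\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks

\title{The Chv\'atal--Sankoff Constants for Many Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

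\maketitle

\begin{abstract}
The Chv\'atal--Sankoff constant $\gamma_{k,d}$ is the relative length of a longest common subsequence of $d$ long, independent, uniformly random strings over $k$ letters.
It tends to $1/k$ as $d$ grows.
The speed of convergence was known only up to a constant factor for fixed $k$, and only up to a factor of order $\sqrt{\log k}$ in general.

We determine this speed. For every $k\geq 2$,
\[
  \gamma_{k,d}=\frac1k+\frac{c_k+o(1)}{\sqrt d},
  \qquad
  c_k=\frac1k\max_{\mu}\sqrt{2H(\mu)\Delta(\mu)}.
\]
The maximum is over stationary sources, $H$ is the entropy rate, and $\Delta$ is the frequency with which two independent samples of the source wait for different letters when both are matched greedily into the same random string.
The uniform source is never optimal, because a symmetric Markov chain does better, and the union bound is never tight.
We do not obtain a closed form for $c_k$, but we show that $0.357<c_2<0.367$ and that $c_k\sim\sqrt{2\ln k}/k$ for large $k$.
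We also prove that $k\gamma_{k,d}-1=\Theta\big(\sqrt{k^{2/d}-1}\big)$ for all $k,d\geq 2$, with absolute constants.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

The longest common subsequence is a standard measure of similarity between strings, and its behavior on random inputs has resisted analysis for fifty years.
Chv\'atal and Sankoff~\cite{CS75} showed that its expected length for two random strings is asymptotically proportional to the length of the strings.
Even over a binary alphabet the constant of proportionality is unknown, and computer-assisted proofs place it between $0.7926$~\cite{HMR24} and $0.8263$~\cite{Lue09}.
This makes it natural to look at limiting regimes.
There are two parameters to send to infinity: the size of the alphabet and the number of strings.
Kiwi, Loebl, and Matou\v{s}ek~\cite{KLM05} settled the first regime, proving that the constant for two strings over $k$ letters is asymptotic to $2/\sqrt k$.

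This paper is about the second regime.
Let $L_{k,d}(n)$ be the length of a longest common subsequence of $d$ independent uniformly random strings in $[k]^n$.
By superadditivity, the limit
\[
  \gamma_{k,d}=\lim_{n\to\infty}\frac{\E[L_{k,d}(n)]}{n}
\]
exists.
Keeping only the occurrences of one letter shows that $\gamma_{k,d}\geq 1/k$, and the question is how much more can be gained.
The answer also has a meaning in coding theory: $1-\gamma_{k,d}$ is the limiting fraction of deletions from which a uniformly random code of small positive rate can be list-decoded with list size $d-1$~\cite{LRW25}.

\paragraph{Prior work on common subsequences of many random strings.}
Jiang and Li~\cite{JL95} showed that the gain over $1/k$ vanishes when there are as many strings as letters per string.
Dan\v{c}\'ik~\cite{Dan98} proved that $\gamma_{k,d}=\Theta(k^{1/d-1})$ for fixed $d$ and large $k$.
The strongest bounds for large $d$ are due to Li, Ren, and Wen~\cite{LRW25}.
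They proved that $\gamma_{2,d}=\frac12+\Theta(1/\sqrt d)$ and that, when $d$ is at least a suitable constant times $\log k$,
\begin{equation}\label{eq:prior}
  \Omega\left(\frac{1}{\sqrt d}\right)\leq k\gamma_{k,d}-1\leq O\left(\sqrt{\frac{\log k}{d}}\right).
\end{equation}
Their lower bound builds a subsequence by majority votes among the next letters of the strings.
Their upper bound is a union bound over all candidate subsequences.
For $k=2$ and $d\to\infty$, these two arguments give
\begin{equation}\label{eq:prior-binary}
  \frac{1}{\sqrt{8\pi}}-o(1)\leq \sqrt d\left(\gamma_{2,d}-\frac12\right)\leq\frac{\sqrt{\ln 2}}{2}+o(1),
\end{equation}
where the two constants are about $0.199$ and $0.416$.

Two questions thus remained.
Does $\sqrt d\,(\gamma_{k,d}-1/k)$ converge, and to what?
And which side of \eqref{eq:prior} has the correct dependence on $k$?

\subsection{Our contributions}

We answer both questions.
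Our starting point is an idea that Con, Doron, and Ribeiro~\cite{CDR26} used to determine the capacity of list-decoding from insertions: when a random word is matched greedily into a string, giving the word memory reduces the influence of the string on the outcome.

\subsubsection{The exact second-order term}

A \emph{source} is the law $\mu$ of a stationary random word $Z=Z_1Z_2\cdots$ over $[k]$.
We write $H(\mu)$ for its entropy rate in nats.
Take two independent samples of $\mu$ and match each of them greedily into the same uniformly random string.
After $t$ letters of the string have been read, each sample is waiting for its first unmatched letter.
Let $\Delta_t(\mu)$ be the probability that these two letters differ.
This sequence is non-increasing (Lemma~\ref{lem:residual}), and we call its limit $\Delta(\mu)$ the \emph{disagreement rate} of $\mu$.

\begin{restatable}[{Exact second-order term; proved in Section~\ref{sec:main}}]{theorem}{mainthm}\label{thm:main}
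For every $k\geq 2$,
\[
  \lim_{d\to\infty}\sqrt d\left(\gamma_{k,d}-\frac1k\right)=c_k,
  \qquad\text{where}\qquad
  c_k=\frac1k\max_\mu\sqrt{2H(\mu)\Delta(\mu)}
\]
and the maximum is taken over all sources on $[k]$.
\end{restatable}

Let us explain where the formula comes from.
Let $N$ be the number of letters of a word $Z\sim\mu$ that are matched greedily into a uniformly random string $X$ of length $n$.
Then $N$ is binomial with mean $n/k$, whatever $\mu$ is.
Part of its fluctuation depends on $X$ alone.
For instance, a string with many runs accommodates more letters of a typical word.
No choice of the word can exploit this part, and the union bound is wasteful because it counts it.
The remaining part has variance about $\Delta(\mu)n/k$.
There are about $e^{H(\mu)n/k}$ typical words of the relevant length.
If their remaining parts, averaged over $d$ strings, behaved like independent Gaussians, then the largest would be about $\frac nk\sqrt{2H(\mu)\Delta(\mu)/d}$.

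The key lemma of Con, Doron, and Ribeiro~\cite[Section 3]{CDR26} concerns the same random variable $N$.
They draw $Z$ from a binary Markov chain that repeats its last letter with probability $\alpha>1/2$, and tune the parameters so that the recursion for an exponential moment of $N$ no longer depends on the string.
Here the same mechanism increases $\Delta$ at some cost in entropy, and $c_k$ is the best compromise.
To reach it we replace their chain by a more general one, which follows a sample of an arbitrary source and restarts at a small constant rate.

The main work is to justify the comparison with independent Gaussians.
We show that the difference between the greedy positions of two words is a martingale which must move whenever one word fails to copy the other.
Such a martingale cannot remain concentrated.
It follows that two typical words are correlated essentially only along substrings that they share exactly, which is enough for a second moment argument.

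\subsubsection{Explicit bounds}

\paragraph{The value of the constant.}
Every source gives a lower bound on $c_k$, and $c_k$ is also the decreasing limit of finite-dimensional maxima (Lemma~\ref{lem:compact}).
The first few of these bounds are already close to each other.

\begin{restatable}[{Estimates for $c_k$; proved in Section~\ref{sec:value}}]{theorem}{valuethm}\label{thm:value}
For every $k\geq 2$,
\[
  \frac1k\sqrt{\frac{k-1}{k+1}\cdot 2\ln k}\;<\;c_k\;<\;\frac1k\sqrt{\frac{k-1}{k}\cdot 2\ln k}.
\]
Moreover, $0.357<c_2<0.367$.
\end{restatable}

The left-hand side is the value of the uniform source and the right-hand side is what the union bound gives.
In particular, neither constant in \eqref{eq:prior-binary} is the true one.
The lower bound on $c_2$ comes from the chain of~\cite{CDR26} with $\alpha=0.65$.
We do not know a closed form for $c_k$.

\paragraph{The order of magnitude for all parameters.}
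Theorem~\ref{thm:main} keeps $k$ fixed.
One of the lemmas in its proof is uniform in $k$, and it lets us close the gap in \eqref{eq:prior} throughout the range of parameters.

\begin{restatable}[{Order of magnitude for all $k$ and $d$; proved in Section~\ref{sec:uniform}}]{theorem}{uniformthm}\label{thm:uniform}
There are absolute constants $c,C>0$ such that, for all $k,d\geq 2$,
\[
  c\sqrt{k^{2/d}-1}\;\leq\; k\gamma_{k,d}-1\;\leq\; C\sqrt{k^{2/d}-1}.
\]
In particular, $k\gamma_{k,d}-1=\Theta\big(\sqrt{(\ln k)/d}\big)$ whenever $d\geq\ln k$.
\end{restatable}

The new part of Theorem~\ref{thm:uniform} is the lower bound for $d=\Omega(\ln k)$.
The other parts follow from familiar arguments (cf.~\cite{Dan98,LRW25}), which we include.

\subsection{Additional related work}

Kiwi and Soto~\cite{KS09} and Heineman et al.~\cite{HMR24} computed lower bounds on $\gamma_{k,d}$ for many small values of $k$ and $d$.
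Bukh and Cox~\cite{BC22} analyzed common subsequences of a periodic word and a random word through a system of particles driven by the same random letters.
Jeong and Pernice~\cite{JP26} studied the number of embeddings of one random string into another from the point of view of statistical physics.
Markov codebooks with a greedy subsequence test appear in the work of Diggavi and Grossglauser~\cite{DG06} on the deletion channel.

Two devices in our second moment argument are standard.
Imposing a condition on each block of a word, rather than on the whole word, comes from the study of branching random walks and Derrida's random energy models; see Kistler~\cite{Kis15}.
Using concentration to boost an exponentially small success probability goes back to Frieze~\cite{Fri90}.

\subsection{AI usage declaration}

The results, proofs, and text of this paper were produced by an AI system (Claude).
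No proof is computer-assisted.
The numerical estimates in Section~\ref{sec:value} can be checked with a calculator.

\section{Preliminaries}

\subsection{Basic notation}

The alphabet is $[k]=\{1,\dots,k\}$.
We use \emph{string} for the random inputs and \emph{word} for a candidate subsequence.
A \emph{substring} consists of consecutive letters.
For a word $z$ we write $z_{>p}=z_{p+1}z_{p+2}\cdots$.
The standard basis of $\R^k$ is $\be_1,\dots,\be_k$, the $a$-th coordinate of $y\in\R^k$ is $y(a)$, and $\|\cdot\|$ is the Euclidean norm.

Throughout, $X=(X_t)_{t\in\mathbb{Z}}$ is a sequence of independent uniformly random letters, and $\cF_t$ is the $\sigma$-algebra generated by $(X_u)_{u\leq t}$.
The letters with $t\leq 0$ are never matched, and only serve to simplify notation.

\subsection{Greedy matching and sources}\label{sec:greedy}

For an infinite word $z$, define its \emph{position} $N_t(z)$ and its \emph{pending letter} $s_t(z)$ by
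\[
  N_0(z)=0,\qquad s_t(z)=z_{N_t(z)+1},\qquad N_{t+1}(z)=N_t(z)+\one[X_{t+1}=s_t(z)].
\]
The word $z_1\cdots z_m$ is a subsequence of $X_1\cdots X_n$ if and only if $N_n(z)\geq m$.
For every fixed $z$, the increments of $N_t(z)$ are independent Bernoulli variables with mean $1/k$.
Equivalently, the times spent at successive positions are independent geometric variables with mean $k$.

Fix a source $\mu$, and let $Z,Z'\sim\mu$ be independent of each other and of $X$.
For $x\in[k]^j$, let $\pi_j(x)\in\R^k$ be the law of $s_j(Z)$ given $X_1\cdots X_j=x$.
We abbreviate
\[
  \pi_{j,t}=\pi_j(X_{t-j+1}\cdots X_t).
\]
With this notation, $\Delta_j(\mu)=\Pr[s_j(Z)\neq s_j(Z')]=1-\E\|\pi_{j,j}\|^2$.
Given $\mu$ and a \emph{memory} $j\geq 1$, the \emph{residual} of a word $z$ at time $t$ is
\[
  r_t(z)=\be_{s_t(z)}-\pi_{j,t}.
\]
Its coordinates sum to $0$, and $\|r_t(z)\|^2\leq 2$.

\begin{lemma}\label{lem:residual}
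For all $t\geq j$ we have
\[
  \E\|r_t(Z)\|^2=\Delta_j(\mu)
  \qquad\text{and}\qquad
  \E\langle r_t(Z),r_t(Z')\rangle=\E\|\pi_{t,t}-\pi_{j,t}\|^2=\Delta_j(\mu)-\Delta_t(\mu).
\]
In particular, $\Delta_t(\mu)$ is non-increasing in $t$.
\end{lemma}

\begin{proof}
The law of $N_{t-j}(z)$ does not depend on $z$, so $N_{t-j}(Z)$ is independent of $Z$.
By stationarity, the part of $Z$ that is unmatched at time $t-j$ has law $\mu$.
It is also independent of $X_{t-j+1},\dots,X_t$.
Hence $\pi_{j,t}$ is the conditional expectation of $\be_{s_t(Z)}$ given these $j$ letters, while $\pi_{t,t}$ is its conditional expectation given all of $X$.
The identities follow from Pythagoras' theorem and the independence of $Z$ and $Z'$ given $X$.
\end{proof}

Let $\xi_t(z)$ be coordinate $X_{t+1}$ of $r_t(z)$.
For all words $z,z'$ we have $|\xi_t(z)|\leq 1$ and
\begin{equation}\label{eq:xi}
  \E[\xi_t(z)\mid\cF_t]=0,\qquad
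  \E[\xi_t(z)\xi_t(z')\mid\cF_t]=\frac1k\langle r_t(z),r_t(z')\rangle.
\end{equation}
Summing over $t$ gives the decomposition on which both halves of Theorem~\ref{thm:main} rest:
\begin{equation}\label{eq:split}
  N_n(z)=\sum_{t=0}^{n-1}\xi_t(z)+\sum_{t=0}^{n-1}\pi_{j,t}(X_{t+1}).
\end{equation}
The first sum is a martingale. The second has mean $n/k$ and does not involve $z$.

Finally, let $H_j(\mu)=H(Z_{j+1}\mid Z_1,\dots,Z_j)$, which decreases to $H(\mu)$.
The quantities $H_j(\mu)$, $\pi_j$, and $\Delta_j(\mu)$ are continuous functions of the law of $Z_1\cdots Z_{j+1}$.

\begin{lemma}\label{lem:compact}
The maximum $\Lambda=\max_\mu H(\mu)\Delta(\mu)$ is attained, and $\Lambda_j=\max_\mu H_j(\mu)\Delta_j(\mu)$ decreases to $\Lambda$.
\end{lemma}

\begin{proof}
The set of sources is weakly compact, and the continuous functions $H_j\Delta_j$ decrease pointwise to $H\Delta$.
The sets $\{\mu:H_j(\mu)\Delta_j(\mu)\geq\inf_i\Lambda_i\}$ are nonempty, compact, and nested.
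A source in their intersection satisfies $H\Delta\geq\inf_i\Lambda_i$, and every source satisfies the reverse inequality.
\end{proof}

\subsection{Large deviations}

Besides the Azuma--Hoeffding inequality, we use the following four results.

\begin{lemma}[Freedman~\cite{Fre75}]\label{lem:freedman}
Let $V$ be a sum of martingale differences bounded by $1$ in absolute value, and let $Q$ be the sum of their conditional variances.
Then $\Pr[V\geq y,\ Q\leq\sigma^2]\leq\exp\big(-y^2/(2\sigma^2+2y/3)\big)$ for all $y,\sigma>0$.
\end{lemma}

\begin{lemma}[Glynn and Ormoneit~\cite{GO02}]\label{lem:doeblin}
Let $(W_t)$ be a Markov chain on a general state space with kernel $P$.
Suppose that $P^i(x,\cdot)\geq\lambda\psi(\cdot)$ for all states $x$, for some $i\geq 1$, $\lambda>0$, and probability measure $\psi$.
Then, for every initial law, bounded function $f$, and $\eps>0$, the sum $\sum_{t<v}f(W_t)$ is within $\eps v$ of its mean with probability $1-e^{-\Omega(v)}$.
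\end{lemma}

\begin{lemma}[{Gaussian maxima~\cite[Section 2.5 and Theorem 5.8]{BLM13}}]\label{lem:gauss}
Let $Y$ be the maximum of $J$ centered, jointly Gaussian variables of variance at most $\sigma^2$.
Then $\E Y\leq\sigma\sqrt{2\ln J}$, and $\Pr[Y\geq\E Y+y]\leq e^{-y^2/(2\sigma^2)}$ for $y\geq0$.
\end{lemma}

\begin{lemma}[{Shannon--McMillan~\cite[Section 16.8]{CT06}}]\label{lem:aep}
Let $\nu$ be an ergodic source and $\eps>0$.
As $w\to\infty$, some set of at most $e^{(H(\nu)+\eps)w}$ words of length $w$ has probability $1-o(1)$.
For large $w$, every set of words of length $w$ with probability at least $1/2$ has at least $e^{(H(\nu)-\eps)w}$ elements.
\end{lemma}

\section{The second-order term}\label{sec:main}

This section is devoted to our main theorem.

\mainthm*

The upper bound is the shorter half, and we begin with it.
For the lower bound, Section~\ref{sec:window} reduces the problem to a window of fixed length, Section~\ref{sec:restart} introduces the Markov chains from which we draw words, and Section~\ref{sec:gauss} finds a word that performs well in the window.

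\subsection{The upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Fix $j\geq1$ and $a>\sqrt{2\Lambda_j}/k$. Then $\gamma_{k,d}\leq 1/k+a/\sqrt d$ for all sufficiently large $d$.
\end{theorem}

\begin{proof}
Choose $\eps\in(0,1)$ with
\begin{equation}\label{eq:eps-choice}
  k^2a^2>2(1+\eps)(\Lambda_j+2\eps\ln k).
\end{equation}
We take $d$ large in terms of $k,j,a,\eps$, and then let $n\to\infty$.
Put $m=\lceil(1/k+a/\sqrt d)n\rceil$, so that $n\leq km\leq(1+\eps/6)n$.

Fix $z\in[k]^m$ and extend it periodically.
Let $\mu$ be the source obtained by shifting $z$ by a uniformly random amount in $\{0,\dots,m-1\}$, and define residuals using $\mu$ and $j$.
We write $H_j=H_j(\mu)$ and $\Delta_j=\Delta_j(\mu)$.
We first show that
\begin{equation}\label{eq:variance-tail}
  \Pr\left[\sum_{t<n}\|r_t(z)\|^2>(\Delta_j+\eps)n\right]\leq e^{-\kappa n}
\end{equation}
for some $\kappa>0$ depending only on $k,j,\eps$.
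Let $f(p)=\E\|r_j(z_{>p})\|^2\in[0,2]$ and $N_t=N_t(z)$.
Lemma~\ref{lem:residual} gives $\sum_{p<m}f(p)=m\Delta_j$, and we have $\E[\|r_{t+j}(z)\|^2\mid\cF_t]=f(N_t)$.
Consider the three quantities
\[
  \sum_{t<n}\big(\|r_{t+j}(z)\|^2-f(N_t)\big),\qquad
  \sum_{t<n}f(N_t)\big(1-k(N_{t+1}-N_t)\big),\qquad
  kN_n-n.
\]
The last two are martingales with bounded increments.
The first is a sum of $j$ such martingales, one for each residue of $t$ modulo $j$.
So all three are at most $\eps n/6$, except with probability $e^{-\kappa n}$.
In that case
\[
  \sum_{t<n}\|r_t(z)\|^2\leq 2j+\frac{\eps n}{3}+k\sum_{p<N_n}f(p)
  \leq 2j+\frac{2\eps n}{3}+km\Delta_j\leq(\Delta_j+\eps)n,
\]
which proves \eqref{eq:variance-tail}.

Call $X$ \emph{balanced} if every pattern of length $j+1$ occurs $nk^{-j-1}\pm n^{2/3}$ times in $X_1\cdots X_n$.
This happens with probability $1-o(1)$.
If $X$ is balanced, then the second sum in \eqref{eq:split} equals $n/k+o(n)$, uniformly over all possible functions $\pi_j$.
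If also $N_n(z)\geq m$, then the first sum is at least $(a/\sqrt d-o(1))n$.
By \eqref{eq:xi}, \eqref{eq:variance-tail}, and Lemma~\ref{lem:freedman} with $\sigma^2=(\Delta_j+\eps)n/k$,
\begin{equation}\label{eq:one-string}
  \Pr[X\text{ is balanced and }N_n(z)\geq m]\leq 2\exp\left(-\frac{ka^2n}{2d(\Delta_j+2\eps)}\right).
\end{equation}
We used that $d$ is large to absorb both the term $2y/3$ in Lemma~\ref{lem:freedman} and the term $e^{-\kappa n}$.

Now group the words $z\in[k]^m$ by their \emph{type}, the law of $j+1$ consecutive letters under $\mu$.
There are polynomially many types, and each contains at most $k^je^{mH_j}$ words.
Indeed, the order-$j$ Markov chain defined by the type, started from $j$ uniformly random letters, gives every word of that type probability at least $k^{-j}e^{-mH_j}$.
By \eqref{eq:one-string}, the probability that $d$ independent strings are all balanced and have a common subsequence of a given type is at most
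\[
  2^dk^j\exp\left(\frac{(1+\eps)H_jn}{k}-\frac{ka^2n}{2(\Delta_j+2\eps)}\right).
\]
By \eqref{eq:eps-choice}, this is $e^{-\Omega(n)}$ uniformly in the type.
Therefore $\Pr[L_{k,d}(n)\geq m]\to0$.
\end{proof}

\subsection{From one window to long strings}\label{sec:window}

A natural way to build a common subsequence is to inspect the next $n$ letters of every string, choose the word that performs best on these windows, match a prefix of it, and repeat.
The difficulty is that a string may be left with letters that were inspected but not consumed, and these are no longer uniform.
Skipping them has a cost that does not tend to $0$ with $d$, whereas the gain is of order $1/\sqrt d$.
We instead keep those letters and exclude the string from the next choice.

Below, $N^1_n(z),\dots,N^d_n(z)$ are the positions of $z$ with respect to $d$ independent copies of $X$.

\begin{lemma}\label{lem:window}
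Let $\ell>0$, let $\cC$ be a nonempty set of at most $e^\ell$ infinite words, and let $m,n$ be integers with $k\leq n\leq km$.
Set
\[
  G=\E\max_{z\in\cC}\sum_{i=1}^d\Big(N_n^i(z)-\frac nk\Big),\qquad
  q=\Pr[\Bin(n,1/k)\geq m],\qquad
  \rho=km-n+4n\Big(2q+\frac\ell d\Big).
\]
Then
\[
  \gamma_{k,d}\geq\frac1k+\frac{1}{k^2m}\left(\frac{kG}{d}-\sqrt{\frac{8k\rho\ell}{d}}\right).
\]
\end{lemma}

\begin{proof}
We may assume that the expression in parentheses is positive.
For $x\in[k]^n$, let $S(z,x)$ be the value of $kN_n(z)-n$ when $X_1\cdots X_n=x$.

We run $B$ rounds on $d$ infinite random strings.
Each string has a cursor, located at $\tau_b$ after round $b$, with $\tau_0=0$.
Write $T_b=\tau_b-\tau_{b-1}$.
A string is \emph{fresh} in round $b$ if $b=1$ or $T_{b-1}\geq n$.
The \emph{window} $W_b$ of a fresh string consists of the $n$ letters after its cursor.
The window of any other string is an independent, uniformly random dummy string of length $n$.
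In round $b$ we choose $z^{(b)}\in\cC$ to maximize the sum of $S(z,W_b)$ over the $d$ strings, breaking ties in a fixed order.
We then match the first $m$ letters of $z^{(b)}$ greedily in every string and move each cursor to the last matched letter.

Before round $b\geq2$, the procedure has not inspected a string beyond index $\max(\tau_{b-1},\tau_{b-2}+n)$.
Thus nothing after the cursor of a fresh string has been inspected.
The $d$ windows of a round are therefore independent and uniform, and the maximum in each round has expectation $kG$.

To compare these scores with the actual movement of the cursors, first fix a deterministic sequence of choices $\bz\in\cC^B$.
The cursors and windows of a string then depend only on that string and its dummies.
For one string, let
\[
  A=\sum_{b=1}^B S(z^{(b)},W_b)-(Bkm-\tau_B),\qquad J=|\{b\in[B]:T_b<n\}|.
\]
Each score $S(z^{(b)},W_b)$ is a sum of terms $k\cdot\one[\text{match}]-1$, one for each letter of the window.
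Likewise, $Bkm-\tau_B$ is a sum of such terms, one for each of the first $\tau_B$ letters of the string.
The windows of the fresh rounds are disjoint, and in a fresh round the first $\min(T_b,n)$ terms of the two kinds cancel.
Hence the number $R$ of remaining letters that contribute to $A$, including dummy letters, satisfies
\begin{equation}\label{eq:R}
  R\leq\sum_{b\text{ fresh}}|T_b-n|+\sum_{b\text{ not fresh}}(T_b+n)\leq\tau_B-Bn+4nJ.
\end{equation}
Reveal the string letter by letter, and then the dummies.
Whether a letter contributes, and which letters it is compared with, is determined by what was revealed before it.
Its contribution is one term or a difference of two, so it has conditional mean $0$, conditional variance at most $2k$, and absolute value at most $k$.
Since $e^u\leq1+u+u^2$ for $|u|\leq1$, the usual supermartingale argument gives the first of the bounds
\begin{equation}\label{eq:mgf}
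  \E\big[e^{\theta A-2k\theta^2R}\big]\leq1\quad(0<\theta\leq1/k),\qquad\qquad \E\big[e^J\big]\leq e^{2qB}.
\end{equation}
The second holds because the $T_b$ are independent and $\Pr[T_b<n]\leq q$.

We now return to the sequence $\bz^\star$ that the procedure actually chooses.
Suppose that $F_i(\bz)$ is a function of string $i$ and its dummies, with $\E[e^{F_i(\bz)}]\leq e^{c}$ for all $i$ and $\bz$.
By Jensen's inequality and independence,
\[
  \E\sum_{i=1}^d F_i(\bz^\star)\leq\ln\sum_{\bz\in\cC^B}\prod_{i=1}^d\E\big[e^{F_i(\bz)}\big]\leq B\ell+dc.
\]
The procedure treats the strings symmetrically.
So \eqref{eq:mgf} shows that, under $\bz^\star$, each string satisfies
\[
  \theta\,\E A-2k\theta^2\,\E R\leq B\ell/d,\qquad \E J\leq B(2q+\ell/d).
\]
Put $\Gamma=km-\E[\tau_B]/B$.
Then $\E A=B(kG/d-\Gamma)$, and \eqref{eq:R} gives $\E R\leq B(\rho-\Gamma)$.
Consequently,
\[
  (1-2k\theta)\Gamma\geq\frac{kG}{d}-\frac{\ell}{d\theta}-2k\theta\rho.
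\]
Take $\theta=\sqrt{\ell/(2k\rho d)}$.
Since $\rho\geq4k\ell/d$, we have $2k\theta<1$, and so $\Gamma\geq kG/d-\sqrt{8k\rho\ell/d}$.

After $B$ rounds, skip $n$ more letters in every string and start again.
The repetitions are independent and identically distributed, and each produces $Bm$ letters of a common subsequence.
By the law of large numbers, $\gamma_{k,d}\geq Bm/(B(km-\Gamma)+n)$.
Letting $B\to\infty$ gives $\gamma_{k,d}\geq m/(km-\Gamma)\geq1/k+\Gamma/(k^2m)$.
\end{proof}

\subsection{Markov chains with restarts}\label{sec:restart}

The maximizing source need not have any mixing properties.
We replace it by the output of a Markov chain that forgets its past.

\begin{definition}[Restart source]
Let $\mu$ be a source and $\eta\in(0,1)$.
Consider the Markov chain $Y^{(1)},Y^{(2)},\dots$ on infinite words with $Y^{(1)}\sim\mu$ and the following transitions.
With probability $1-\eta$ it deletes the first letter of the current word, and with probability $\eta$ it \emph{restarts} from an independent sample of $\mu$.
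The \emph{restart source} $\mu_\eta$ is the law of the sequence of first letters of $Y^{(1)},Y^{(2)},\dots$.
\end{definition}

The chain is stationary and, thanks to the restarts, ergodic.
If $\mu$ is the law of a uniformly random constant word, then $\mu_\eta$ is the symmetric Markov chain that repeats its last letter with probability $1-\eta+\eta/k$.
For $k=2$ this is the chain of~\cite{CDR26}.

\begin{lemma}\label{lem:restart}
For every source $\mu$ we have $H(\mu_\eta)\geq H(\mu)$ and $\liminf_{\eta\to0}\Delta(\mu_\eta)\geq\Delta(\mu)$.
\end{lemma}

\begin{proof}
Given the restart times, a sample of $\mu_\eta$ is a concatenation of independent pieces of samples of $\mu$.
A piece of length $i$ has entropy at least $iH(\mu)$, which proves the first inequality.

For the second, fix $j$.
Let $\pi$ refer to $\mu$, and let $\tilde\pi$ refer to $\mu_\eta$.
Match a sample of $\mu_\eta$ into $X$, making one transition of the chain after each match.
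Let $\omega_u$ be the probability, given $X$, that reading $X_u$ causes a restart.
Then $\omega_u\leq\eta$ for $u\geq1$, and we set $\omega_0=1$ to account for the initial sample.
Splitting according to the time $t-i$ of the last restart gives
\begin{equation}\label{eq:last-restart}
  \tilde\pi_{t,t}-\pi_{j,t}=\sum_{i=0}^t\omega_{t-i}\,
  \E\big[(1-\eta)^{\bar N_i}(\be_{\bar s_i}-\pi_{j,t})\,\big|\,X\big].
\end{equation}
Here $\bar N_i$ and $\bar s_i$ are the position and pending letter of a sample of $\mu$ after it is matched into $X_{t-i+1}\cdots X_t$.

Since $\bar N_i\sim\Bin(i,1/k)$, the factor $(1-\eta)^{\bar N_i}$ has mean $a_i=(1-\eta/k)^i$ and variance
\[
  \Big(1-\frac{2\eta-\eta^2}{k}\Big)^i-\Big(1-\frac\eta k\Big)^{2i}\leq i\eta^2a_{i-1}.
\]
Replacing this factor by its mean, we see that the conditional expectation in \eqref{eq:last-restart} has expected norm at most
\[
  a_i\,\E\|\pi_{i,t}-\pi_{j,t}\|+2\eta\sqrt{ia_{i-1}}.
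\]
By Lemma~\ref{lem:residual}, $\E\|\pi_{i,t}-\pi_{j,t}\|\leq\sqrt{\Delta_j(\mu)-\Delta(\mu)}$ for $i\geq j$, and for $i<j$ we bound it by $2$.
The term $i=t$ tends to $0$ as $t\to\infty$.
Also $\sum_i a_i=k/\eta$ and $\sum_i\sqrt{ia_{i-1}}=O_k(\eta^{-3/2})$.
Thus
\[
  \limsup_{t\to\infty}\E\|\tilde\pi_{t,t}-\pi_{j,t}\|\leq k\sqrt{\Delta_j(\mu)-\Delta(\mu)}+2j\eta+O_k(\sqrt\eta).
\]
Probability vectors have norm at most $1$, so $|\Delta_t(\mu_\eta)-\Delta_j(\mu)|\leq2\,\E\|\tilde\pi_{t,t}-\pi_{j,t}\|$.
The claim follows by letting $t\to\infty$, then $\eta\to0$, and then $j\to\infty$.
\end{proof}

\subsection{The Gaussian limit in one window}\label{sec:gauss}

When $n$ is fixed and $d\to\infty$, the quantity $G$ in Lemma~\ref{lem:window} is governed by a Gaussian vector.
To every square-integrable function $F$ of $X$ we associate a centered Gaussian variable $\widehat F$, in such a way that these variables are jointly Gaussian and have the same covariances as the original functions.
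The map $F\mapsto\widehat F$ is linear.
The next lemma is the heart of the lower bound.

\begin{lemma}\label{lem:key}
Let $\nu=\mu_\eta$ be a restart source and let $\zeta>0$.
For infinitely many $n$ there is a set $\cC$ of at most $k^n$ infinite words such that
\[
  \E\max_{z\in\cC}\widehat N_n(z)\geq\Big(\sqrt{2H(\nu)\Delta(\nu)}-\zeta\Big)\frac nk.
\]
\end{lemma}

We prove it through three claims.
Write $H=H(\nu)$ and $\Delta=\Delta(\nu)$.
We may assume that both are positive.
Fix a small $\eps\in(0,\Delta/4)$, choose $j$ with $\Delta_j(\nu)\leq\Delta+\eps/2$, and define residuals using $\nu$ and $j$.
For a large integer $v$, set
\[
  w=v^2,\qquad K=v^{18},\qquad M=Kw=v^{20},\qquad n=kM.
\]
In this subsection, constants hidden by $O(\cdot)$ depend only on $k$ and $\nu$.
The notations $o(\cdot)$ and $\Omega(\cdot)$ refer to $v\to\infty$ with $k,\nu,\eps,j$ fixed.

\paragraph{Good words.}
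For a word $z$, let $\phi(z)=v^{-1/2}(r_t(z))_{j\leq t<v}$.
We view $\phi(z)$ as an element of the Hilbert space of square-integrable vector-valued functions of $X$, so that
\[
  \langle\phi(z),\phi(z')\rangle=\frac1v\sum_{t=j}^{v-1}\E\langle r_t(z),r_t(z')\rangle.
\]
It depends only on the first $v$ letters of $z$, and $\|\phi(z)\|^2\leq2$.

We work with words of length $M+v$, made infinite by appending the letter $1$ forever.
The first $M$ letters of such a word are divided into $K$ consecutive \emph{blocks} of length $w$.
Let $\cT\subseteq[k]^w$ be a set of size at most $e^{(H+\eps)w}$ and probability $1-o(1)$, given by Lemma~\ref{lem:aep}.
We call $z$ \emph{good} if
\begin{enumerate}
  \item[(G1)] $\big|\|\phi(z_{>p})\|^2-\Delta\big|\leq\eps$ for all $0\leq p<M$;
  \item[(G2)] $\langle\phi(z_{>p}),\phi(z_{>p'})\rangle\leq\eps$ for all $0\leq p,p'<M$ with $|p-p'|\geq2v$;
  \item[(G3)] at most $\eps K$ blocks of $z$ lie outside $\cT$.
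\end{enumerate}
Let $\cC$ be the set of good words. Note that $|\cC|\leq k^{M+v}\leq k^n$.

\begin{claim}\label{clm:many}
For large $v$ we have $|\cC|\geq e^{(H-\eps)M}$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:aep}, it suffices to show that a sample of $\nu$ is good with probability $1-o(1)$.
For (G3) this follows from stationarity and Markov's inequality.

Match two independent samples $Z,Z'$ of $\nu$ into $X$.
The current states of their two underlying chains, together with the last $j$ letters of $X$, form a Markov chain.
We check the hypothesis of Lemma~\ref{lem:doeblin}.
Relabel the letters so that a sample of $\mu$ begins with $1$ with probability at least $1/k$.
Consider the event that the next $k$ letters of $X$ are $1,2,\dots,k$ and that each of the two chains, at its first match, restarts from a word beginning with $1$.
From any state, this event has probability at least $k^{-k}(\eta/k)^2$.
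On this event each chain is matched exactly once, and the two end in independent samples of $\mu$ conditioned to begin with $1$.
After $j$ further steps, the conditional law of the entire state does not depend on the initial state, as required.

Lemma~\ref{lem:doeblin} now shows that each of the bounded variables
\[
  \frac1v\sum_{t=j}^{v-1}\|r_t(Z)\|^2\qquad\text{and}\qquad\frac1v\sum_{t=j}^{v-1}\langle r_t(Z),r_t(Z')\rangle
\]
is within $\eps/8$ of its mean with probability $1-e^{-\Omega(v)}$.
Their conditional expectations given $Z,Z'$ are $\|\phi(Z)\|^2$ and $\langle\phi(Z),\phi(Z')\rangle$.
By Markov's inequality applied to the conditional probability of a deviation, these are within $\eps/4$ of the same means with probability $1-e^{-\Omega(v)}$.
By Lemma~\ref{lem:residual}, the first mean is $\Delta_j(\nu)-o(1)$ and the second is at most $\eps/2$.

Two length-$v$ substrings of $Z$ that start at least $2v$ apart are separated by a restart, except with probability at most $(1-\eta)^v$.
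So their joint law is within $e^{-\Omega(v)}$ in total variation of that of two independent samples.
Since $M$ is polynomial in $v$, a union bound gives (G1) and (G2).
\end{proof}

\paragraph{Covariances.}
Let $P_b=\{(b-1)w,\dots,bw-1\}$ be the set of positions at which the pending letter belongs to block $b$.
For $I\subseteq[K]$, let $P_I=\bigcup_{b\in I}P_b$ and
\[
  U_I(z)=\sum_{t\geq0}\one[N_t(z)\in P_I]\,\xi_t(z).
\]
We write $U_b$ when $I=\{b\}$ and $U$ when $I=[K]$.

\begin{claim}\label{clm:cov}
Let $z,z'\in\cC$ and $I,I'\subseteq[K]$.
Write $N_t=N_t(z)$, $N'_t=N_t(z')$, and $\chi_t=\one[N_t\in P_I,\ N_t'\in P_{I'}]$. Then
\begin{equation}\label{eq:cov}
  \E[U_I(z)U_{I'}(z')]=\frac1k\,\E\sum_{t\geq0}\chi_t\,\big\langle\phi(z_{>N_t}),\phi(z'_{>N'_t})\big\rangle+O\big(jv(|I|+|I'|)\big).
\end{equation}
Moreover, $U_1(z),\dots,U_K(z)$ are uncorrelated, and $|\Var U_b(z)-\Delta w|\leq2\eps w$ for large $v$.
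\end{claim}

\begin{proof}
Put $\psi_t=\langle r_t(z),r_t(z')\rangle\in[-2,2]$.
By \eqref{eq:xi}, the left-hand side of \eqref{eq:cov} equals $\frac1k\E\sum_t\chi_t\psi_t$.
This is $0$ when $z=z'$ and $I\cap I'=\emptyset$.

The times with $\chi_t=1$ form at most $|I|+|I'|$ intervals, of expected total length at most $kw|I|$.
On an interval of length $L$, replacing each $\psi_t$ by $\frac1v\sum_{i=j}^{v-1}\psi_{t+i}$ changes the sum by at most $4v+2jL/v$.
For $i\geq j$, the variable $\psi_{t+i}$ depends only on $N_t$, $N'_t$, and the letters of $X$ after time $t$.
Hence the conditional expectation of this average given $\cF_t$ is $\langle\phi(z_{>N_t}),\phi(z'_{>N'_t})\rangle$.
Since $w=v^2$, we obtain \eqref{eq:cov}.

The expected time spent at each position is $k$.
So \eqref{eq:cov} gives $\Var U_b(z)=\sum_{p\in P_b}\|\phi(z_{>p})\|^2+O(jv)$, and we conclude by (G1).
\end{proof}

The following claim holds for \emph{every} pair of good words.
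This matters, because the second moment is sensitive to exponentially rare pairs.

\begin{claim}\label{clm:decorrelate}
Let $z,z'\in\cC$, and let $I$ be the set of $b\in[K]$ such that block $b$ of $z'$ is not a substring of $z$.
Then $\E[U(z)U_I(z')]\leq3\sqrt\eps\,M$ for large $v$.
\end{claim}

\begin{proof}
Say that positions $p,p'<M$ are \emph{aligned} if $\langle\phi(z_{>p}),\phi(z'_{>p'})\rangle\geq2\sqrt\eps$.
Let $\Theta$ be the number of times $t$ at which $N'_t\in P_I$ and $N_t,N'_t$ are aligned.
The expected number of times with $N'_t\in P_I$ is at most $kM$, so \eqref{eq:cov} gives
\[
  \E[U(z)U_I(z')]\leq2\sqrt\eps\,M+\frac2k\,\E\Theta+o(M).
\]
It remains to show that $\E\Theta=o(M)$, uniformly in $z$ and $z'$.

First, few positions are aligned with a given $p'$.
Suppose that $p_1,\dots,p_J$ are, and that they are pairwise at least $2v$ apart.
By the Cauchy--Schwarz inequality and (G2),
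\[
  4\eps J^2\leq2\,\Big\|\sum_{i=1}^J\phi(z_{>p_i})\Big\|^2\leq4J+2\eps J^2,
\]
so $J\leq2/\eps$.
Hence at most $4v/\eps$ positions $p$ are aligned with $p'$.

For $1\leq b\leq K+1$, let $\sigma_b$ be the first time at which $N'_t=(b-1)w$, and let $D_b=N_{\sigma_b}-N'_{\sigma_b}$.
The duration $\sigma_{b+1}-\sigma_b$ of block $b$ has mean $kw$ and variance at most $k^2w$.
So the blocks that last longer than $2kw$ contribute $O(K)$ to $\E\Theta$.
During any other block, $N_t$ increases by at most $2kw$.
Such a block $b$ can therefore contribute to $\Theta$ only if $D_b$ lies in a deterministic set $A_b$ with
\[
  |A_b|\leq w\cdot\frac{4v}{\eps}\cdot(2kw+1)=O(v^5/\eps).
\]
Let $(\tilde D_b)$ be an independent copy of $(D_b)$.
By the Cauchy--Schwarz inequality, $\Pr[D_b\in A_b]^2\leq|A_b|\Pr[D_b=\tilde D_b]$.
A second application yields
\begin{equation}\label{eq:Theta}
  \E\Theta\leq O(K)+2kw\sum_{b\in I}\Pr[D_b\in A_b]
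  \leq O(K)+O\Bigg(w\sqrt{\frac{Kv^5}{\eps}\sum_{b\in I}\Pr[D_b=\tilde D_b]}\Bigg).
\end{equation}

We now bound the collision probabilities.
The process $N_t-N'_t$ is a martingale with increments in $\{-1,0,1\}$ and conditional variances at most $2/k$.
By optional stopping, $(D_b)$ is a martingale with $D_1=0$ and $\E[D_{K+1}^2]\leq\frac2k\E[\sigma_{K+1}]=2M$.

Let $b\in I$.
Starting at time $\sigma_b$, the two positions advance together for as long as the pending letters agree.
Since block $b$ of $z'$ is not a substring of $z$, the pending letters differ at some time before $\sigma_{b+1}$.
The next advance is then made by only one of the two words.
Thus, almost surely, $N_t-N'_t$ is at distance $1$ from $D_b$ at some time $t\in(\sigma_b,\sigma_{b+1}]$.
The absolute value of a martingale is a submartingale, so
\[
  \E\big[|D_{b+1}-D_b|\ \big|\ \cF_{\sigma_b}\big]\geq1.
\]
Now $|D_b-\tilde D_b|$ is a submartingale.
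If $b\in I$ and $D_b=\tilde D_b$, then its conditional expected increment is at least $1$, by the last inequality and Jensen's inequality applied to the increment of $\tilde D$.
Therefore
\[
  \sum_{b\in I}\Pr[D_b=\tilde D_b]\leq\E|D_{K+1}-\tilde D_{K+1}|\leq2\sqrt M=2v^{10}.
\]
Substituting into \eqref{eq:Theta} gives $\E\Theta=O(v^{18.5}/\sqrt\eps)=o(M)$.
\end{proof}

\paragraph{The second moment.}
With these claims in hand we can finish the argument.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\beta=\sqrt{2H\Delta}$.
For $z\in\cC$, let $E_z$ be the event that $\widehat U_b(z)\geq\beta w$ for all $b\in[K]$, and let $W$ be the number of these events that occur.
By Claim~\ref{clm:cov}, the variables $\widehat U_1(z),\dots,\widehat U_K(z)$ are independent, and
\[
  \Pr[E_z]\geq\exp\left(-\frac{\beta^2M}{2(\Delta-2\eps)}-O(K\ln w)\right)\geq e^{-HM-O(\eps)M}.
\]
Together with Claim~\ref{clm:many}, this gives $\E W\geq e^{-O(\eps)M}$.

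Fix $z\in\cC$ and $f\in\{0,1/K,\dots,1\}$.
Consider the words $z'\in\cC$ for which the set $I$ of Claim~\ref{clm:decorrelate} has size $fK$.
Each block of such a word is one of the at most $M+v+1$ length-$w$ substrings of $z$, or another element of $\cT$, or neither.
There are at most $fK$ blocks of the second kind and, by (G3), at most $\eps K$ of the third.
So the number of these words is at most
\begin{equation}\label{eq:count}
  3^K\,(M+v+1)^K\,e^{(H+\eps)fM}\,k^{\eps M}\,k^v\leq e^{fHM+O(\eps)M}.
\end{equation}
Summing over $f$ also shows that $|\cC|\leq e^{HM+O(\eps)M}$.

If both $E_z$ and $E_{z'}$ occur, then $\widehat U(z)+\widehat U_I(z')\geq\beta(1+f)M$.
By Claims~\ref{clm:cov} and~\ref{clm:decorrelate}, this Gaussian variable has variance at most $\big((1+f)\Delta+O(\sqrt\eps)\big)M$.
Hence
\begin{equation}\label{eq:pair}
  \Pr[E_z\cap E_{z'}]\leq e^{-(1+f)HM+O(\sqrt\eps)M}.
\end{equation}
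Multiplying \eqref{eq:count} by \eqref{eq:pair} and summing over $z$ and $f$, we get $\E[W^2]\leq e^{O(\sqrt\eps)M}$.
Therefore
\[
  \Pr\Big[\max_{z\in\cC}\widehat U(z)\geq\beta M\Big]\geq\Pr[W>0]\geq\frac{(\E W)^2}{\E[W^2]}\geq e^{-O(\sqrt\eps)M}.
\]
Each $\widehat U(z)$ has variance $O(M)$, so the tail bound in Lemma~\ref{lem:gauss} forces
\begin{equation}\label{eq:maxU}
  \E\max_{z\in\cC}\widehat U(z)\geq\big(\beta-O(\eps^{1/4})\big)M.
\end{equation}

Finally, let $V(z)=\sum_{t<n}\xi_t(z)$.
By \eqref{eq:split}, $\widehat N_n(z)-\widehat V(z)$ is a centered variable that does not depend on $z$.
So $\widehat N_n$ and $\widehat V$ have the same expected maximum.
The variables $U(z)$ and $V(z)$ are the values of one martingale at two times: the time $T$ at which $N_t(z)$ reaches $M$, and the time $n=\E T$.
Thus $\E[(U(z)-V(z))^2]\leq\E|T-n|=O(\sqrt M)$.
By Lemma~\ref{lem:gauss}, $\E\max_{z\in\cC}(\widehat U(z)-\widehat V(z))=O(M^{3/4})$.
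Combining this with \eqref{eq:maxU}, and taking $\eps$ small and then $v$ large, proves the lemma.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:upper} and Lemma~\ref{lem:compact} show that the upper limit is at most $c_k$.

For the lower limit, fix a restart source $\nu$ and $\zeta\in(0,1)$.
Take a large $n$ and a set $\cC$ as in Lemma~\ref{lem:key}.
Apply Lemma~\ref{lem:window} with $\ell=n\ln k$ and $m=\lceil(1+\zeta)n/k\rceil$.
If $n$ is large enough, then $km\leq(1+2\zeta)n$, and $\rho\leq2\zeta n$ for all large $d$.
Keep $n$ fixed and let $d\to\infty$.
The multivariate central limit theorem gives
\[
  \frac{G}{\sqrt d}\longrightarrow\E\max_{z\in\cC}\widehat N_n(z),
\]
where the expectations converge because the normalized sums have bounded second moments.
It follows that
\[
  \liminf_{d\to\infty}\sqrt d\left(\gamma_{k,d}-\frac1k\right)
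  \geq\frac{n}{k^2m}\Big(\sqrt{2H(\nu)\Delta(\nu)}-\zeta-4\sqrt{\zeta k\ln k}\Big).
\]
As $\zeta\to0$, the right-hand side tends to $\sqrt{2H(\nu)\Delta(\nu)}/k$.
Now take $\nu=\mu_\eta$ for a maximizing source $\mu$, let $\eta\to0$, and apply Lemma~\ref{lem:restart}.
\end{proof}

\section{Explicit bounds}

\subsection{Order-1 Markov chains and the value of the constant}\label{sec:value}

We turn to the numerical content of the formula.

\valuethm*

The disagreement rate of a symmetric chain can be computed exactly.

\begin{lemma}\label{lem:markov}
Let $\alpha\in(0,1)$.
Let $\mu$ be the stationary Markov chain on $[k]$ that repeats its last letter with probability $\alpha$, and otherwise moves to a uniformly random different letter.
Then
\[
  \Delta(\mu)=1-\frac{2}{k(1+\alpha)}.
\]
\end{lemma}

\begin{proof}
Whether the two pending letters agree is itself a Markov chain with two states.
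If they agree, then both words advance with probability $1/k$, so the letters come to differ with probability
\[
  \frac1k\left(1-\alpha^2-\frac{(1-\alpha)^2}{k-1}\right)=\frac{1-\alpha}{k(k-1)}\big(k(1+\alpha)-2\big).
\]
If they differ, then exactly one word advances with probability $2/k$, so the letters come to agree with probability $\frac{2(1-\alpha)}{k(k-1)}$.
The stationary probability of disagreement is as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
The choice $\alpha=1/k$ is the uniform source, for which $H=\ln k$ and $\Delta=\frac{k-1}{k+1}$.
At this point the derivative of $H$ with respect to $\alpha$ vanishes, while that of $\Delta$ is positive.
A slightly larger $\alpha$ therefore gives the strict lower bound.
Every source has $H\leq\ln k$ and $\Delta\leq1-1/k$, and only the uniform source has $H=\ln k$.
Since the maximum is attained, the strict upper bound follows.

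Now let $k=2$.
For $\alpha=0.65$ we have $H>0.6474$ and $\Delta=13/33$, which gives $c_2>0.357$.

For the upper bound, identify the letters with $\pm1$.
Let $Z$ be a sample of an arbitrary source, and put $p_i=\Pr[Z_1\neq Z_{1+i}]$.
The first two match indicators are fair coins independent of $Z$, and each of $X_1,X_2$ equals the current pending letter or its negative according to the corresponding coin.
Going through the four cases gives
\[
  \E[s_2(Z)X_2]=-p_1,\qquad \E[s_2(Z)X_1]=-p_2/2.
\]
We have $2\Delta\leq2\Delta_2=1-\E\big[\E[s_2(Z)\mid X]^2\big]$.
By Bessel's inequality, and then the inequality $y^2\geq2y_0y-y_0^2$ with $y_0=0.35$ and $y_0=0.21$,
\begin{equation}\label{eq:Delta-linear}
  2\Delta\leq1-p_1^2-(p_2/2)^2\leq1.1666-0.7p_1-0.21p_2.
\end{equation}
The sequence $F_i=\one[Z_i\neq Z_{i+1}]$ has entropy rate $H$, and it satisfies $\E F_i=p_1$ and $\Pr[F_i\neq F_{i+1}]=p_2$.
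Recall Gibbs' inequality $H(F)+\E g(F)\leq\ln\sum_ye^{g(y)}$.
Applied to longer and longer prefixes of $F$, it shows that $H-0.525p_1-0.1575p_2$ is at most the logarithm of the largest eigenvalue of the transfer matrix
\[
  \begin{pmatrix}1&e^{-0.42}\\ e^{-0.42}&e^{-0.525}\end{pmatrix}.
\]
This eigenvalue is less than $1.484$, because $0.484\,(1.484-e^{-0.525})>0.4319>e^{-0.84}$.
Since $\ln1.484<0.395$, adding $3/4$ times \eqref{eq:Delta-linear} gives $H+\frac32\Delta<1.27$.
By the AM--GM inequality, $2H\Delta<1.27^2/3$, and so $c_2\leq1.27/(2\sqrt3)<0.367$.
\end{proof}

\subsection{The order of magnitude for all alphabet sizes}\label{sec:uniform}

It remains to prove the bound that is uniform in $k$ and $d$.

\uniformthm*

We apply Lemma~\ref{lem:window} to the $k$ constant words, for which $G$ is the excess load of the fullest bin in a balls-into-bins experiment.
The estimate we need is standard, and Appendix~\ref{app:bins} contains a short proof.

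\begin{lemma}\label{lem:bins}
There is an absolute constant $c_0\in(0,1)$ with the following property.
If $k\geq2$ and $\lambda\geq\ln k$ are integers, and $\lambda k$ balls are thrown independently and uniformly into $k$ bins, then the expected maximum load is at least $\lambda+c_0\sqrt{\lambda\ln k}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $u=(\ln k)/d$.
The quantity $\sqrt{k^{2/d}-1}=\sqrt{e^{2u}-1}$ is $\Theta(\sqrt u)$ for $u\leq1$ and $\Theta(e^u)$ for $u\geq1$.
Let $s=\lceil416/c_0^2\rceil$.
We prove the lower bound in three ranges.

Suppose first that $u\leq1/s$.
Apply Lemma~\ref{lem:window} to the $k$ constant words, with $\ell=\ln k$, $n=ks^3$, and $m=s^3+s^2$.
Chebyshev's inequality gives $q\leq1/s$, so $\rho\leq13ks^2$.
Lemma~\ref{lem:bins} with $\lambda=ds^3$ gives $G\geq c_0\sqrt{ds^3\ln k}$.
Hence
\[
  k\gamma_{k,d}-1\geq\frac{\big(c_0-\sqrt{104/s}\big)\sqrt{s^3u}}{s^3+s^2}\geq\frac{c_0}{4s^{3/2}}\sqrt u.
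\]

Suppose next that $1/s<u\leq\ln12$.
Since $\gamma_{k,d}$ is non-increasing in $d$, the previous case with $\lceil s\ln k\rceil$ strings bounds $k\gamma_{k,d}-1$ from below by a positive absolute constant.

Suppose finally that $u>\ln12$.
Cut the strings into windows of length $\lceil2ke^{-u}\rceil\leq3ke^{-u}$.
A given letter occurs in a given window with probability at least $1-\exp(-2e^{-u})\geq e^{-u}$.
So it occurs in all of $d$ corresponding windows with probability at least $1/k$.
These events are negatively correlated for any two different letters, and the second moment method shows that the $d$ windows share a letter with probability at least $1/2$.
Thus $k\gamma_{k,d}\geq e^u/6$, and $k\gamma_{k,d}-1\geq e^u/12$.

For the upper bound, let $y>1$.
By the Chernoff bound, a fixed word of length $\lceil yn/k\rceil$ is a subsequence of a random string of length $n$ with probability at most $\exp\big(-\frac nk(y\ln y-y+1)\big)$.
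A union bound over all words of this length shows that $y=k\gamma_{k,d}$ satisfies
\[
  \ln y-1+1/y\leq u.
\]
Hence $y\leq e^{1+u}$, which suffices when $u\geq1$.
When $u\leq1$ we have $y\in[1,e^2]$, where the left-hand side is $\Omega((y-1)^2)$, and so $y-1=O(\sqrt u)$.
\end{proof}

\appendix

\section{The expected maximum load}\label{app:bins}

Lemma~\ref{lem:bins} is not new.
We give a proof because we need a single constant that works for all $k$ and $\lambda$.

\begin{proof}[Proof of Lemma~\ref{lem:bins}]
Let $B_1,\dots,B_k$ be the loads.
Their maximum is always at least $\lambda$.
For $k\in\{2,3\}$, its expected excess over $\lambda$ is therefore at least $\frac12\E|B_1-\lambda|=\Omega(\sqrt\lambda)$, which is enough.

Let $k\geq4$, and put $y=\lceil\frac12\sqrt{\lambda\ln k}\rceil\leq\sqrt{\lambda\ln k}\leq\lambda$.
Slud's inequality~\cite{Slu77} states that, for $p\leq1/4$ and integers $a$ with $np\leq a\leq n$,
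\[
  \Pr[\Bin(n,p)\geq a]\geq1-\Phi\left(\frac{a-np}{\sqrt{np(1-p)}}\right),
\]
where $\Phi$ is the standard normal distribution function.
Hence $\Pr[B_1\geq\lambda+y]\geq1-\Phi\big(\sqrt{(4/3)\ln k}\big)\geq\kappa/k$ for an absolute constant $\kappa>0$.
Mallows' inequality~\cite{Mal68} states that multinomial counts satisfy $\Pr[B_i\leq a_i\text{ for all }i]\leq\prod_i\Pr[B_i\leq a_i]$.
So the maximum load is at least $\lambda+y$ with probability at least $1-e^{-\kappa}$, and its expectation is at least $\lambda+(1-e^{-\kappa})y$.
\end{proof}

\end{document}
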